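\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}
\newtheorem*{thmAi}{Theorem A}
\newtheorem*{thmBi}{Theorem B}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Gm}{\Gamma_{\max}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\title{A Short Proof of the Exact Welfare Guarantee\\ of Fixed-Price Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When a seller and a buyer have independent values, some posted price secures a \(\beta_*=0.73802\ldots\) fraction of first-best welfare. The constant is sharp and no pair of distributions attains it. This was proved in 2026 by Jiang, Gao, and Cai and by Lin, Shi, Dong, Li, Yu, and Zhang. Both proofs eliminate the seller, make the buyer's problem concave by fixing a boundary value, and then have to optimize that value.

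We give a shorter, self-contained proof. We keep the seller and use the integral of the seller's distribution function as the clock. On this clock the whole problem is concave, with nothing held fixed. Two tangent-line inequalities then compare every pair of distributions with one explicit pair. The same comparison gives nonattainment, uniqueness of the extremal shape, and the sharp tradeoff between gains from trade and the seller's initial welfare.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

An item sits with a seller and may be worth more to a buyer. By the theorem of Myerson and Satterthwaite \cite{ms83}, truthful and voluntary trade without a subsidy must in general leave some surplus unrealized. A posted price is the plainest way to trade anyway, and its worst-case share of first-best welfare is now known to be \(\beta_*=0.73802\ldots\). Is there a short reason for this number? This paper gives one: in the right coordinate, the worst case maximizes a concave functional, and a tangent certifies it.

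The number was bracketed well before it was identified. Hard instances brought the upper bound from \(0.7485\) \cite{cbklt16} through \(0.7385\) \cite{kv19} and \(0.7381\) \cite{cw23,lrw23} to \(0.73805\) \cite{gdk26}. The lower bound rose from \(1-1/e\) \cite{bd21} to \(0.7292\) \cite{gdk26}. Jiang, Gao, and Cai \cite{jgc26} and, independently, Lin, Shi, Dong, Li, Yu, and Zhang \cite{lin26} then found the exact value and the extremal distributions. To our knowledge theirs are the only two proofs. The results below are due to these authors, and our contribution is the argument. Table~\ref{tab:compare} sets the three proofs side by side.

\begin{table}[!htbp]
\centering\small
\begin{tabularx}{\linewidth}{@{}lYYY@{}}
\toprule
Step & Jiang, Gao, and Cai \cite{jgc26} & Lin et al.\ \cite{lin26} & This paper\\
\midrule
Seller & Replaced by an equalizing seller. & Removed by a price density. & Kept, under one pointwise constraint.\\
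Clock & The buyer's tail integral \(L\). & The integral of \(L^{-2}\). & The seller's integrated CDF.\\
Concavity & At a fixed buyer mean. & At a fixed buyer mean. & Global.\\
Optimality & Existence, regularity, and switching analysis of an optimizer. & A reference curve for each endpoint, then their envelope. & One reference pair and two tangent lines (Theorem~C).\\
\bottomrule
\end{tabularx}
\caption{The two earlier proofs and the present one.}
\label{tab:compare}
\end{table}

We prove two statements, both from the comparison in Theorem~C.

\begin{thmAi}[Exact welfare guarantee, informal]
For independent nonnegative values with positive finite first-best welfare, the best posted price obtains strictly more than a \(\beta_*\) fraction of that welfare. Explicit bounded pairs come arbitrarily close to \(\beta_*\), which is determined by the unique root of a scalar equation.
\end{thmAi}

In words, a designer who knows both distributions always loses less than \(26.2\) percent by posting a price. The formal statement is in Section~\ref{sec:exact}.

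\begin{thmBi}[Sharp gains-from-trade guarantees, informal]
One explicit curve lists all the best bounds on posted-price gains that are linear in first-best gains and the seller's mean. It also gives the exact share of first-best gains that a price can guarantee when the ratio of those two quantities is prescribed.
\end{thmBi}

This is the second main result of \cite{lin26}, and it takes only a few more lines here. We do not revisit that paper's results on dominant-strategy mechanisms or on two units.

\paragraph{Where was the difficulty?}
Liu, Ren, and Wang \cite{lrw23} reduced the problem to maximizing a functional of the buyer, and both exact proofs pass through that reduction. The functional is not concave \cite[Section~2]{lin26}. Each proof restores concavity by a logarithmic substitution, but only with the buyer's normalized mean held fixed. Jiang, Gao, and Cai therefore prove that an optimizer exists and work out its form from the optimality conditions. Lin et al.\ solve an obstacle problem for every value of the mean, and then differentiate along the resulting branch to show that its value has a single peak.

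\paragraph{The idea in brief.}
Label a price \(z\) by \(a=\E(z-V_s)_+\), where \(V_s\) is the seller's value. First-best gains are the integral of the buyer's survival probability against \(\mathrm da\). The fact that a probability is at most one then caps the integrand, and a concave function stays concave when it is capped. In the coordinates of \cite{lin26}, the same fact is an obstacle that moves with the buyer's mean. On the new clock the mean needs no separate treatment, so a single candidate suffices and we only have to check it.

\section{Technical overview}\label{sec:overview}

This section explains how the proof was found. The later sections do not rely on it.

\paragraph{One constraint and one objective.}
Scale values so that the best price gains one. Let \(F\) be the seller's CDF and \(A\) its integral from zero. Let \(H\) be the buyer's survival function and \(L\) its tail integral. A price gains at least \(FL+HA\), so \(FL+HA\le1\) everywhere. We want to bound \(G-\tau M\), where \(G=\int FH\) is the first-best gain, \(M=\int(1-F)\) is the seller's mean, and \(\tau>0\) is a weight. Prices beyond the point where \(L=1\) contribute at most one to \(G\). We concede that unit, and from that point on we set \(H=0\) and \(L=1\).

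\paragraph{The seller's clock.}
The constraint says that \(1-F\ge F(L-1)+HA\). The two terms on the right have equal integrals, so \(M\ge2\int(L-1)\dd A\). Now take \(a=A\) as the variable and put \(v=-\mathrm d\log L/\mathrm da=H/(FL)\). The constraint also gives \(H\le v/(1+av)\). Hence
\[
G-\tau M\le1+\int_0^\infty\Bigl[\min\Bigl\{1,\frac v{1+av}\Bigr\}-2\tau(L-1)\Bigr]\dd a .
\]
The first term in the bracket is concave in \(v\) and the second is concave in \(\log L\). The right side is therefore concave in \(\log L\), and the buyer's mean \(L(0)\) is left free.

\paragraph{The candidate.}
Put \(y=HA\), and suppose the constraint is tight, so that \(FL=1-y\). Where \(0<H<1\), stationarity says that \((1-y)^2\) grows at rate \(2\tau L\) in \(a\). Since \(L\dd a=(1-y)\dd z\), this means that \(y\) falls linearly in the price, with slope \(-\tau\). Then \((AL)'=1-2y\) integrates to \(\tau AL=C-y(1-y)\) for a constant \(C\). This quadratic is the source of the arctangents in \(\beta_*\).

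\paragraph{New and borrowed ingredients.}
The gain formula, the cutoff, and the remote buyer atom go back to \cite{lrw23}. Reading the problem as one constraint on \(A\) and \(L\), and keeping the seller fixed in the hard pairs, follows \cite{jgc26}. The extremal pair and the use of logarithms appear in both \cite{jgc26} and \cite{lin26}. We take the parameter \(C\) and the plan of a direct calibration from \cite{lin26}. What we add is the globally concave form above and the certificate it yields. No result of these papers is assumed.

\section{Model and the scalar curve}\label{sec:model}

A \emph{pair} consists of independent nonnegative values \(V_s,V_b\) with \(0<\E\max\{V_s,V_b\}<\infty\). A price \(z\ge0\) leads to trade if \(V_s\le z\le V_b\). Put
\[
M=\E V_s,\qquad G=\E(V_b-V_s)_+,\qquad
\Gamma(z)=\E\bigl[(V_b-V_s)\mathbf1_{\{V_s\le z\le V_b\}}\bigr].
\]
The integrand of \(\Gamma\) is upper semicontinuous in \(z\), at most \(V_b\), and zero for large \(z\). So \(\Gamma\) is upper semicontinuous, tends to zero, and has a maximum \(\Gm\). The \emph{welfare ratio} of the pair is \((M+\Gm)/(M+G)\).

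Let \(F_s(z)=\Pr(V_s\le z)\), \(H_b(z)=\Pr(V_b>z)\), and \(L_b(z)=\E(V_b-z)_+=\int_z^\infty H_b\). Integrals without limits run over \([0,\infty)\). By Tonelli's theorem and independence,
\begin{equation}\label{eq:basic}
M=\int(1-F_s),\qquad G=\int F_sH_b,\qquad
\Gamma(z)=F_s(z)L_b(z)+\Pr(V_b\ge z)\int_0^zF_s .
\end{equation}
The last formula comes from writing \(V_b-V_s=(V_b-z)+(z-V_s)\).

For \(1/4<C<1/2\), the quadratic \(D(y)=C-y(1-y)\) is positive on \(\mathbb R\). Define
\begin{equation}\label{eq:scalars}
b=\frac{1-2C}{1-C},\qquad
\I=\int_0^b\frac{\mathrm dy}{D(y)},\qquad
S=C(2+\I),\qquad
\tau=\frac{C^2}{1-2C}\,e^{-\I/2}.
\end{equation}
We display the argument \(C\) when it varies. Note that \(0<b<2/3\) and
\begin{equation}\label{eq:b}
1-b=\frac C{1-C},\qquad b(2-b)=\frac{1-2C}{(1-C)^2},\qquad D(b)=C(1-b)^2 .
\end{equation}
With \(\omega=\sqrt{C-1/4}\) we have \(D(y)=(y-\frac12)^2+\omega^2\), so
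\begin{equation}\label{eq:arctan}
\I(C)=\frac1\omega\left[\arctan\frac{1-3C}{2(1-C)\omega}+\arctan\frac1{2\omega}\right].
\end{equation}

\begin{lemma}[the scalar curve]\label{lem:scalar}
As \(C\) runs through \((1/4,1/2)\), the continuous functions \(\I\) and \(S\) strictly decrease, from \(\infty\) to \(0\) and from \(\infty\) to \(1\) respectively, and \(\tau\) strictly increases from \(0\) to \(\infty\).
\end{lemma}
\begin{proof}
Since \(b'=-(1-C)^{-2}\), Leibniz's rule and \eqref{eq:b} give
\[
(C\I)'=-\frac1{C^2}-\int_0^b\frac{y(1-y)}{D(y)^2}\dd y<-4 .
\]
Thus \(S\) and \(\I\) decrease, and \(\tau\) increases. As \(C\uparrow1/2\), we have \(b\to0\) and \(\I\to0\). As \(C\downarrow1/4\), we have \(b\to2/3\) and \(D(y)\to(y-\frac12)^2\), so \(\I\to\infty\) by Fatou's lemma. The limits of \(S\) and \(\tau\) follow.
\end{proof}

\section{The gains-from-trade frontier}\label{sec:frontier}

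For \(0<\beta<1\), let \(\delta(\beta)\) be the infimum of the numbers \(\delta\) for which every pair satisfies \(\Gm\ge\beta G-\delta M\). For \(\kappa>0\), let \(\rho(\kappa)\) be the infimum of \(\Gm/G\) over pairs with \(M>0\) and \(G/M=\kappa\).

\begin{thmB}[Sharp gains-from-trade guarantees]
The function \(\kappa(C)=\tau(1+C\I)/(1-2C)\) increases strictly from \(0\) to \(\infty\) on \((1/4,1/2)\), and
\[
\delta\Bigl(\frac1{S(C)}\Bigr)=\frac{\tau(C)}{S(C)},\qquad
\rho(\kappa(C))=\frac1{1+C\I(C)} .
\]
Bounded pairs violate every smaller coefficient \(\delta\), and bounded pairs with \(G/M=\kappa\) approach \(\rho(\kappa)\). The function \(\delta\) is strictly increasing and strictly convex, with derivative \(\kappa(C)\) at \(1/S(C)\). Moreover, \(\kappa\rho(\kappa)=\sup_{0<\beta<1}\{\kappa\beta-\delta(\beta)\}\), and \(\rho(\kappa)\sim2/\log(1/\kappa)\) as \(\kappa\downarrow0\).
\end{thmB}

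The proof is in Section~\ref{sec:frontierproof}. Theorem~A does not depend on it. In Sections~\ref{sec:normal}--\ref{sec:hard} the parameter \(C\in(1/4,1/2)\) is fixed.

\section{From distributions to normalized pairs}\label{sec:normal}

We first cut off the buyer's last unit of tail integral. Let \(F\) be the CDF of a nonnegative variable with finite mean, and let \(H:[0,\infty)\to[0,1]\) be measurable with bounded support. Put
\[
A(z)=\int_0^zF,\qquad L(z)=1+\int_z^\infty H,\qquad
\V(F,H)=1+\int FH-\tau\int(1-F).
\]
We call \((F,H)\) a \emph{normalized pair} if
\begin{equation}\label{eq:constraint}
F(z)L(z)+H(z)A(z)\le1\qquad\text{for all }z\ge0 .
\end{equation}

\begin{lemma}[truncation]\label{lem:truncate}
If a pair has \(\Gm=1\), then \(L_b(c)=1\) for some \(c\ge0\). The functions \(F=F_s\) and \(H=H_b\mathbf1_{[0,c)}\) form a normalized pair, and \(G-\tau M\le\V(F,H)\).
\end{lemma}
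\begin{proof}
The function \(L_b\) is continuous, tends to zero, and starts at \(\E V_b\ge\Gm=1\). This gives \(c\). For \(z<c\) we have \(L(z)=L_b(z)\), so the left side of \eqref{eq:constraint} is at most \(\Gamma(z)\le1\) by \eqref{eq:basic}. For \(z\ge c\) it equals \(F(z)\le1\). Finally, \(G\le\int_0^cF_sH_b+L_b(c)=\int FH+1\).
\end{proof}

\section{A single reference pair}\label{sec:reference}

We now write down the maximizer of \(\V\) and its multiplier. Put
\[
\mu=e^{\I/2},\qquad t_1=b\mu,\qquad t_2=t_1+\frac b\tau,\qquad
\ell(y)=\exp\int_0^y\frac{r\dd r}{D(r)} .
\]
By \eqref{eq:scalars}, \(\tau\mu=C^2/(1-2C)\) and \(\tau t_2=1-C\). On \([t_1,t_2]\) we use the variable \(y=\tau(t_2-t)\), which falls from \(b\) to \(0\). Define four functions of the price \(t\):
\begin{equation}\label{eq:reference}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & \bar A & \bar L & \bar F & \bar H\\ \hline
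0\le t\le t_1 & t/\mu & \mu-t & 1/\mu & 1\\
t_1\le t\le t_2 & D(y)/(\tau\ell(y)) & \ell(y) & (1-y)/\bar L & y/\bar A\\
t\ge t_2 & C/\tau+t-t_2 & 1 & 1 & 0
\end{array}
\end{equation}

\begin{lemma}[reference pair]\label{lem:reference}
The functions in \eqref{eq:reference} are continuous, \(\bar F\) is nondecreasing, \(\bar H\) is nonincreasing, and
\begin{equation}\label{eq:tight}
\bar A'=\bar F,\qquad \bar L'=-\bar H,\qquad \bar F\bar L+\bar H\bar A=1 .
\end{equation}
Thus \((\bar F,\bar H)\) is a normalized pair. It satisfies
\begin{equation}\label{eq:values}
\bar M:=\int(1-\bar F)=\frac{1-2C}\tau,\qquad
\bar G:=1+\int\bar F\bar H=1+C\I,\qquad
\V(\bar F,\bar H)=\bar G-\tau\bar M=S .
\end{equation}
\end{lemma}
\begin{proof}
We match the pieces, differentiate the middle one, and integrate.

\textit{The joins.} At \(t_2\) we have \(y=0\), and the last two rows agree. At \(t_1\) we have \(y=b\). Since \(2r=D'(r)+1\), formula \eqref{eq:b} gives
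\[
\ell(b)=\sqrt{D(b)/C}\;e^{\I/2}=(1-b)\mu,\qquad
\frac{D(b)}{\tau\ell(b)}=\frac{C(1-b)}{\tau\mu}=b .
\]
So the first two rows both equal \((b,\,(1-b)\mu,\,1/\mu,\,1)\) at \(t_1\).

\textit{Derivatives and monotonicity.} The identities \eqref{eq:tight} are immediate on the outer pieces. On the middle piece, \(\bar F\bar L+\bar H\bar A=(1-y)+y=1\) and \(\bar L'=-\tau y\ell/D=-\bar H\). Differentiating \(\bar A\bar L=D(y)/\tau\) gives \(\bar A'\bar L-y=1-2y\), so \(\bar A'=\bar F\). As \(t\) increases there, \(y\) and \(\bar L\) decrease and \(\bar A\) increases. Hence \(\bar F\) increases and \(\bar H\) decreases.

\textit{The values.} We have \(\bar M=t_2-\bar A(t_2)=(1-2C)/\tau\). The first piece contributes \(t_1/\mu=b\) to \(\int\bar F\bar H\). The middle piece contributes \(\int_0^by(1-y)D(y)^{-1}\dd y=C\I-b\).
\end{proof}

\begin{lemma}[multiplier]\label{lem:multiplier}
Let \(\lambda(t)=2\tau\int_0^t\bar F\bar L\). At every \(t\ge0\),
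\begin{equation}\label{eq:sign}
\frac{\lambda}{(\bar F\bar L)^2}\,(h-\bar H)\ge h-\bar H\qquad\text{for all }h\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
On \([0,t_1]\) we have \(\bar F\bar L=1-t/\mu\), so \(\lambda(t_1)=\tau\mu\,b(2-b)=(1-b)^2\) by \eqref{eq:b}. On \([t_1,t_2]\) we have \(\lambda'=2\tau(1-y)\), so \(\lambda=(1-y)^2=(\bar F\bar L)^2\) and \eqref{eq:sign} is an equality. Before \(t_1\), the function \(\lambda\) increases and \(\bar F\bar L\) decreases, so \(\lambda\le(\bar F\bar L)^2\), while \(h-\bar H=h-1\le0\). After \(t_2\) we have \(\lambda\ge1=(\bar F\bar L)^2\), while \(h-\bar H=h\ge0\).
\end{proof}

\section{Global calibration on the seller's clock}\label{sec:calibration}

\begin{thmC}[Global comparison]
Every normalized pair satisfies \(\V(F,H)\le S\). Equality holds only if \((F,H)=(\bar F,\bar H)\) almost everywhere.
\end{thmC}
\begin{proof}
We bound the seller's mean, align the two pairs by the value of \(A\), and compare their integrands up to a total derivative.

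\textit{The seller's mean.} By \eqref{eq:constraint}, \(1-F\ge F(L-1)+HA\). Both \(\int F(L-1)\) and \(\int HA\) equal \(\iint_{s<z}F(s)H(z)\dd s\dd z\). Therefore
\begin{equation}\label{eq:area}
\V(F,H)\le1+\int F\,\bigl[H-2\tau(L-1)\bigr]\dd z ,
\end{equation}
with equality exactly when \eqref{eq:constraint} is tight almost everywhere. For the reference pair, both sides of \eqref{eq:area} thus equal \(S\).

\textit{The clock.} The function \(\bar A\) is a \(C^1\) bijection of \([0,\infty)\) with slope in \([1/\mu,1]\). Define \(\theta(z)\) by \(\bar A(\theta(z))=A(z)\). Then \(\theta\) is Lipschitz and nondecreasing, starts at zero, and tends to infinity. From now on, barred functions and \(\lambda\) are evaluated at \(\theta(z)\), and \(F,H,A,L\) at \(z\). Thus \(\bar A=A\), and \(\bar F\theta'=F\) almost everywhere. Put
\[
\Phi(z)=\lambda\log\frac L{\bar L}.
\]
This function is Lipschitz. It vanishes at \(z=0\), where \(\lambda=0\), and for large \(z\), where \(L=\bar L=1\). Almost everywhere,
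\begin{equation}\label{eq:phi}
\Phi'=2\tau F\,\bar L\log\frac L{\bar L}-\lambda\Bigl(\frac HL-\frac{F\bar H}{\bar F\bar L}\Bigr).
\end{equation}

\textit{Two tangent lines.} Fix \(z\) with \(F(z)>0\). The tangent to the logarithm at \(1\) gives
\begin{equation}\label{eq:tangent1}
\bar L\log\frac L{\bar L}\le L-\bar L .
\end{equation}
Next, \(0<FL\le1-AH\) by \eqref{eq:constraint}, and \(0<\bar F\bar L=1-A\bar H\) by \eqref{eq:tight}. The function \(h\mapsto h/(1-Ah)\) is convex where \(Ah<1\), and its slope at \(\bar H\) is \((\bar F\bar L)^{-2}\). Its tangent at \(\bar H\), followed by \eqref{eq:sign}, gives
\begin{equation}\label{eq:tangent2}
\lambda\Bigl(\frac H{FL}-\frac{\bar H}{\bar F\bar L}\Bigr)
\ge\lambda\Bigl(\frac H{1-AH}-\frac{\bar H}{1-A\bar H}\Bigr)
\ge\frac{\lambda\,(H-\bar H)}{(\bar F\bar L)^2}\ge H-\bar H .
\end{equation}
Inserting \eqref{eq:tangent1} and \eqref{eq:tangent2} into \eqref{eq:phi}, we get \(\Phi'\le2\tau F(L-\bar L)-F(H-\bar H)\). Equivalently,
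\begin{equation}\label{eq:calibration}
F\,\bigl[H-2\tau(L-1)\bigr]+\Phi'\le F\,\bigl[\bar H-2\tau(\bar L-1)\bigr].
\end{equation}
If \(F(z)=0\), then \(A=0\) and \(\lambda=0\), and both sides vanish. So \eqref{eq:calibration} holds almost everywhere.

\textit{Integration.} We integrate \eqref{eq:calibration} over \([0,\infty)\). The term \(\Phi'\) contributes zero. On the right we substitute \(t=\theta(z)\), so that \(F\dd z=\bar F\dd t\). With \eqref{eq:area},
\[
\V(F,H)\le1+\int\bar F(t)\bigl[\bar H(t)-2\tau(\bar L(t)-1)\bigr]\dd t=S .
\]

\textit{Equality.} Suppose \(\V(F,H)=S\). Then \eqref{eq:constraint} is tight almost everywhere, which forces \(F>0\) almost everywhere. So \eqref{eq:tangent1} is tight almost everywhere, and by continuity \(L=\bar L\) everywhere. Differentiating gives \(H=\bar H\theta'\), and hence
\[
1=FL+HA=(\bar F\bar L+\bar H\bar A)\,\theta'=\theta'\qquad\text{a.e.}
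\]
Thus \(\theta(z)=z\), and the two pairs coincide almost everywhere.
\end{proof}

\section{The affine inequality and bounded hard pairs}\label{sec:hard}

The reference buyer fades out continuously, whereas a truncated buyer stops with a jump. This makes the bound strict.

\begin{corollary}[affine inequality]\label{cor:affine}
Every pair with \(G>0\) satisfies \(G<S\,\Gm+\tau M\).
\end{corollary}
\begin{proof}
By \eqref{eq:basic}, some \(z\) has \(F_s(z)H_b(z)>0\), and then \(\Gamma(z)\ge F_s(z)L_b(z)>0\). We may therefore scale both values so that \(\Gm=1\). Take \(c\) and \((F,H)\) from Lemma~\ref{lem:truncate}. Since \(L_b(c)>0\), we have \(H_b(c)>0\), and \(H\) takes no value in \((0,H_b(c))\). The function \(\bar H\) passes continuously from \(1\) to \(0\), so it takes such values on an open interval. By Theorem~C, \(G-\tau M\le\V(F,H)<S\).
\end{proof}

To turn the reference pair into distributions, we supply the missing unit of tail integral by a remote atom.

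\begin{lemma}[bounded hard pairs]\label{lem:hard}
Let \(0<\eta<\min\{1,\tau\}\), \(K=\bar M+\bar G-1\), and \(R=1/\eta+K\). Give the seller the CDF \(\bar F\). Let the independent buyer have value \(R\) with probability \(\eta\), and otherwise a value with survival function \(\bar H\). This pair is supported in \([0,R]\), and
\[
M=\bar M,\qquad G=\bar G,\qquad \Gm\le1+\eta K .
\]
\end{lemma}
\begin{proof}
The seller and the buyer's ordinary part lie in \([0,t_2]\), and \(t_2<1/\tau<R\). Hence \(M=\bar M\) and
\[
G=(1-\eta)(\bar G-1)+\eta(R-\bar M)=\bar G .
\]
The ordinary part has no atoms and has tail integral \(\bar L-1\). By \eqref{eq:basic} and \eqref{eq:tight}, a price gains \(\bar F(\bar L-1)+\bar H\bar A=1-\bar F\) from it. The same price gains at most \(R\bar F\) from a buyer of value \(R\). Since \(\eta R\ge1\),
\[
\Gamma(z)\le(1-\eta)\bigl(1-\bar F(z)\bigr)+\eta R\,\bar F(z)\le\eta R=1+\eta K .\qedhere
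\]
\end{proof}

Appendix~\ref{app:family} shows that the slightly different family of \cite{lin26} has the same limit.

\section{The exact welfare guarantee}\label{sec:exact}

\begin{thmA}[Exact welfare guarantee]
With \(\I\) as in \eqref{eq:arctan}, the equation
\begin{equation}\label{eq:root}
C\bigl(2+\I(C)\bigr)=1+\frac{C^2}{1-2C}\,e^{-\I(C)/2}
\end{equation}
has exactly one root \(C_*\) in \((1/4,1/2)\). Put \(\beta_*=1/[C_*(2+\I(C_*))]\). Over all independent nonnegative \(V_s,V_b\) with \(0<\E\max\{V_s,V_b\}<\infty\),
\[
\inf\ \max_{z\ge0}\
\frac{\E V_s+\E\bigl[(V_b-V_s)\mathbf1_{\{V_s\le z\le V_b\}}\bigr]}{\E\max\{V_s,V_b\}}=\beta_* ,
\]
and no pair attains the infimum. At \(C=C_*\), the bounded pair of Lemma~\ref{lem:hard} has welfare ratio below \(\beta_*+\eta\).
\end{thmA}

\paragraph{Numerical value.}
By Lemma~\ref{lem:scalar}, \(1/\beta_*\) lies between the two sides of \eqref{eq:root} for every \(C\). At \(C=0.393757\) we find \(\I\approx1.44113\), and both sides round to \(1.35497\). Hence \(\beta_*=0.73802\ldots\).

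\begin{proof}[Proof of Theorem A]
Equation \eqref{eq:root} reads \(S=1+\tau\). By Lemma~\ref{lem:scalar}, \(S-\tau\) decreases strictly from \(\infty\) to \(-\infty\), so there is exactly one root. We fix \(C=C_*\), so that \(\beta_*=1/S<1\).

\textit{The strict guarantee.} If \(G=0\), the welfare ratio is one. If \(G>0\), Corollary~\ref{cor:affine} gives
\[
M+G<S\,\Gm+(1+\tau)M=S\,(M+\Gm).
\]
In both cases the ratio exceeds \(\beta_*\).

\textit{Sharpness.} By \eqref{eq:values}, \(\bar M+\bar G=S+(1+\tau)\bar M=S(1+\bar M)\). The pair of Lemma~\ref{lem:hard} therefore has ratio at most
\[
\frac{\bar M+1+\eta K}{\bar M+\bar G}=\beta_*+\frac{\eta K}{K+1}<\beta_*+\eta .\qedhere
\]
\end{proof}

\section{Proof of the gains-from-trade frontier}\label{sec:frontierproof}

\begin{proof}[Proof of Theorem B]
Corollary~\ref{cor:affine} and Lemma~\ref{lem:hard} hold for every \(C\), and each hard family gives a supporting line of \(\delta\).

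\textit{The slope.} By \eqref{eq:scalars} and \eqref{eq:values},
\[
\kappa(C)=\frac{\bar G}{\bar M}=\frac{C^2}{(1-2C)^2}\,(1+C\I)\,e^{-\I/2}.
\]
For \(x>0\) and \(C<1/2\), the expression \((1+Cx)e^{-x/2}\) increases in \(C\) and decreases in \(x\). By Lemma~\ref{lem:scalar}, \(\kappa\) increases strictly from \(0\) to \(\infty\).

\textit{The affine guarantee.} Corollary~\ref{cor:affine} gives \(\delta(1/S)\le\tau/S\). If \(\beta\bar G-\delta\bar M>1\), the pairs of Lemma~\ref{lem:hard} violate \(\Gm\ge\beta G-\delta M\) for small \(\eta\). Hence
\begin{equation}\label{eq:support}
\delta(\beta)\ge\kappa(C)\,\beta-1/\bar M\qquad(0<\beta<1).
\end{equation}
At \(\beta=1/S\) the right side is \(\tau/S\), so equality holds there. The points \(1/S(C)\) sweep out \((0,1)\) continuously and increasingly. Thus \(\delta\) has a supporting line at each point, with a slope that is positive, continuous, and strictly increasing in the point. This proves the claims about \(\delta\).

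\textit{The conditional guarantee.} If \(G/M=\bar G/\bar M\), Corollary~\ref{cor:affine} gives \(S\,\Gm>G(1-\tau\bar M/\bar G)=SG/\bar G\). The pairs of Lemma~\ref{lem:hard} have exactly this value of \(G/M\), and \(\Gm/G\le(1+\eta K)/\bar G\). So \(\rho(\kappa(C))=1/\bar G\). By \eqref{eq:support} and its equality case, \(\sup_\beta\{\kappa\beta-\delta(\beta)\}=1/\bar M=\kappa\rho(\kappa)\). Finally, as \(C\downarrow1/4\) we have \(\log(1/\kappa)\sim\I/2\) and \(\rho\sim4/\I\).
\end{proof}

\section{Related work}\label{sec:related}

\paragraph{Fixed prices.}
Posted prices are essentially the only dominant-strategy mechanisms that are individually rational and exactly budget balanced \cite{hr87}. Kang, Pernice, and Vondr\'ak \cite{kpv22} settled the identically distributed case, where the ratio is \((2+\sqrt2)/4\). For general pairs, Cai and Wu \cite{cw23} and Liu, Ren, and Wang \cite{lrw23} gave exact variational descriptions and bounded them numerically. Lin et al.\ \cite{lin26} bound the buyer functional of \cite{lrw23} over all measurable controls, including those that are not survival functions. Our route does not need that intermediate statement, and we do not prove it.

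\paragraph{Other mechanisms.}
Dobzinski and Shaulker \cite{ds26} beat \(\beta_*\) by letting the buyer make an offer above a reserve, and Bellam \cite{bel26} raised that guarantee to \(0.775\). Both papers index reserves by \(M/\E\max\{z,V_s\}\). This is a function of our clock \(A(z)\), so the idea of labeling prices in this way is already present there, for a different mechanism.

\paragraph{Variational comparison.}
Proving optimality by adding a total derivative is the method of calibration; see \cite{abd03}. The sufficiency of first-order conditions for concave control problems is also classical \cite{man66}. The proof of Theorem~C is an instance of both.

\section{Open questions}\label{sec:open}

Lin et al.\ \cite{lin26} conjecture that the guarantee for two units sold at a common price is \(0.729080\ldots\). Each marginal seller then has its own clock. Can the two be combined without losing concavity? For buyer-offering with a reserve, the guarantee is known only to lie between \(0.775\) and about \(0.8015\) \cite{bel26}. Does that problem also have a globally concave form?

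\section*{AI disclosure}
This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified. The only numerical step is the evaluation of the closed form in Section~\ref{sec:exact}.

\begin{thebibliography}{CBdKLT16}
\small
\bibitem[ABD03]{abd03} G. Alberti, G. Bouchitt\'e, and G. Dal Maso. The calibration method for the Mumford--Shah functional and free-discontinuity problems. \emph{Calc. Var. Partial Differential Equations}, 16(3):299--333, 2003.
\bibitem[BD21]{bd21} L. Blumrosen and S. Dobzinski. (Almost) efficient mechanisms for bilateral trading. \emph{Games and Economic Behavior}, 130:369--383, 2021.
\bibitem[Bel26]{bel26} S. Bellam. Improved welfare bounds for buyer-offering with a reserve in bilateral trade. arXiv:2612.03036, 2026.
\bibitem[CBdKLT16]{cbklt16} R. Colini-Baldeschi, B. de Keijzer, S. Leonardi, and S. Turchetta. Approximately efficient double auctions with strong budget balance. In \emph{SODA}, pages 1424--1443, 2016.
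\bibitem[CW23]{cw23} Y. Cai and J. Wu. On the optimal fixed-price mechanism in bilateral trade. In \emph{STOC}, pages 737--750, 2023.
\bibitem[DS26]{ds26} S. Dobzinski and A. Shaulker. Welfare maximization in bilateral trade: improved approximation guarantees beyond the fixed price barrier. arXiv:2606.04890, 2026.
\bibitem[GdK26]{gdk26} G. Giambartolomei and B. de Keijzer. On the approximation ratio of optimal fixed-price mechanisms for single and multi-unit bilateral trade. \emph{Proc. AAAI}, 40(20):16946--16953, 2026.
\bibitem[HR87]{hr87} K. M. Hagerty and W. P. Rogerson. Robust trading mechanisms. \emph{Journal of Economic Theory}, 42(1):94--107, 1987.
\bibitem[JGC26]{jgc26} T. Jiang, M. Gao, and S. Cai. The exact approximation ratio of the optimal fixed-price mechanism in bilateral trade. arXiv:2609.27878, 2026.
\bibitem[KPV22]{kpv22} Z. Y. Kang, F. Pernice, and J. Vondr\'ak. Fixed-price approximations in bilateral trade. In \emph{SODA}, pages 2964--2985, 2022.
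\bibitem[KV19]{kv19} Z. Y. Kang and J. Vondr\'ak. Fixed-price approximations to optimal efficiency in bilateral trade. SSRN 3460336, 2019.
\bibitem[LRW23]{lrw23} Z. Liu, Z. Ren, and Z. Wang. Improved approximation ratios of fixed-price mechanisms in bilateral trades. In \emph{STOC}, pages 751--760, 2023. arXiv:2303.15711.
\bibitem[LSD+26]{lin26} T. Lin, Y. Shi, K. Dong, J. Li, S. Yu, and H. Zhang. The exact welfare guarantee of fixed-price bilateral trade. arXiv:2609.35888, 2026.
\bibitem[Man66]{man66} O. L. Mangasarian. Sufficient conditions for the optimal control of nonlinear systems. \emph{SIAM Journal on Control}, 4(1):139--152, 1966.
\bibitem[MS83]{ms83} R. B. Myerson and M. A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2):265--281, 1983.
\end{thebibliography}

\appendix
\section{The equalizing hard pairs}\label{app:family}

The welfare theorem of \cite{lin26} names a particular bounded family, built on the equalizing seller of \cite{lrw23}. Nothing above uses it. For completeness we check that it also approaches \(\beta_*\).

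In our scale the family is as follows. Let \(T=1/\tau>t_2\) and \(0<\eta<1\). The buyer has survival function \(H_\eta=\eta+(1-\eta)\bar H\) on \([0,T]\), and the remaining mass \(\eta\) sits at \(T+1/\eta\). For \(z<T\), put
\[
L_\eta(z)=1+\int_z^TH_\eta,\qquad
F_\eta(z)=\frac1{L_\eta(z)}-H_\eta(z)\int_0^zL_\eta^{-2},
\]
and let \(F_\eta=1\) from \(T\) on. This is a CDF, because \(F_\eta(0)>0\), \(F_\eta\le1\), and \(\mathrm dF_\eta=-\bigl(\int_0^zL_\eta^{-2}\bigr)\dd H_\eta\ge0\) on \((0,T)\). It is the seller's distribution.

For \(z<T\) we have \(\int_0^zF_\eta=L_\eta(z)\int_0^zL_\eta^{-2}\), so \(\Gamma(z)=1\) by \eqref{eq:basic}. A price \(z\ge T\) trades only with the remote atom and gains at most \(1+\eta T\). Thus \(\Gm\to1\) as \(\eta\downarrow0\).

By \eqref{eq:tight}, \((\bar A/\bar L)'=\bar L^{-2}\), so \(\bar F=1/\bar L-\bar H\int_0^z\bar L^{-2}\). Hence \((F_\eta,H_\eta)\to(\bar F,\bar H)\) uniformly on \([0,T)\). It follows that \(M\to\bar M\) and \(G=1+\int_0^TF_\eta H_\eta\to\bar G\). At \(C=C_*\), the welfare ratio tends to \((\bar M+1)/(\bar M+\bar G)=\beta_*\).

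\end{document}
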